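\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Coll}{Coll}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SN}{\Sigma_1^N}
\newcommand{\res}{\!\upharpoonright\!}
\newcommand{\cat}{{}^\frown}
\newcommand{\Los}{{\L}o\'s}

\begin{document}

\title{The level-3 sharp by unfolding: on $M_2^{\#}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhu proved from $\boldsymbol{\Pi}^1_3$-determinacy that $x^{3\#}$, the theory of $L_{\boldsymbol{\delta}^1_3}[T_3,x]$ with level-3 indiscernibles, is many-one equivalent to $M_2^{\#}(x)$, uniformly in $x$. We give a simpler proof. The indiscernibles come from an unfolded partition game for $\Sigma^1_4$ colorings, in which no mice are played.
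\end{abstract}

\section{Introduction}

This paper reproves the main theorem of Zhu \cite{II}. Under $\boldsymbol{\Pi}^1_3$-determinacy, level-3 indiscernibles exist (Theorem~\ref{thm:ind}), and their theory $x^{3\#}$ is many-one equivalent to $M_2^{\#}(x)$ by reductions independent of $x$ (Theorem~\ref{thm:main}).

The only earlier proof known to us is that of \cite{II}. It uses a game in which both players produce premice and interleave them in the Dodd-Jensen order. The complexity of that game is computed from a Silver dichotomy for $\Pi^1_3$ equivalence relations, and its strategies are bounded by means of Woodin's characterization of $u_\omega$ in $M_{2,\infty}$. We need none of this, nor the analysis of signatures and approximation sequences in \cite[Section 3]{II}. Three observations replace them.
\begin{enumerate}
\item If Player II supplies a witness in the partition game, the coloring only has to be $\Sigma^1_4$, that is, $\Sigma_1$ over $\LL_{\boldsymbol{\delta}^1_3}[T_2]$.
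\item Ranks in prewellorderings are $\Sigma_1$ in this sense, by a direct use of the Kunen-Martin tree. This handles $T_3$, ultrapowers and direct limits at once.
\item Every such $\Sigma_1$ function is definable over $L_{\boldsymbol{\delta}^1_3}[T_3,y]$. Hence the heights of the elementary initial segments of this model already bound the strategies.
\end{enumerate}

The partition game is Martin's, as used by Kunen for the weak partition property of $\boldsymbol{\delta}^1_3$ (see \cite{Jackson,Solovay}). Unfolding is an old device, and appears for colorings on $\omega_1$ in \cite[Theorem 4.2]{II}. Our reduction of $M_2^{\#}(x)$ to $x^{3\#}$, including the forcing argument of Lemma~\ref{lem:def}, is a streamlined form of \cite[Lemma 5.8]{II}. We quote five background results, Theorems~\ref{thm:KM}, \ref{thm:Kunen}, \ref{thm:NZ}, \ref{thm:Steel} and \ref{thm:Martin}. The proof in \cite{II} relies on all five as well.

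\section{Background and preliminaries}

We assume $\mathrm{ZF}+\mathrm{DC}+\boldsymbol{\Pi}^1_3$-determinacy throughout. By Woodin's theorem \cite{MSW}, $M_2^{\#}(x)$ exists for every real $x$. Put
\[
\delta=\boldsymbol{\delta}^1_3,\quad \LL=\bigcup_{y\in\RR}L[y],\quad \LL[T_3]=\bigcup_{y\in\RR}L[T_3,y],\quad N=\bigcup_{y\in\RR}L_\delta[T_2,y].
\]
Here $T_2$ is the Martin-Solovay tree. $T_3$ is the tree of the Moschovakis $\Pi^1_3$-scale $(\varphi_i)_{i<\omega}$ on a good universal $\Pi^1_3$ set. Its norms are taken regular, so each is onto $\delta$ \cite[4C.14]{Mos}. The $u_n$ are the uniform indiscernibles, and the complexity of a relation on $u_\omega$ is measured in the sharp codes. We identify finite tuples of ordinals with ordinals when convenient. \emph{Normal} means order preserving and continuous.

\subsection{Definability over $T_2$}

The letter $p$ ranges over finite tuples of reals and ordinals below $u_\omega$. Let $A_p$ be the least admissible set containing $T_2$ and $p$.

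\begin{theorem}[Becker-Kechris-Martin \cite{BK,KM}; see also {\cite[Section 14]{Q}}]\label{thm:KM}
A relation $B(p)$ is $\Pi^1_3$ iff it has the form $A_p\models\theta(T_2,p)$ with $\theta$ a $\Sigma_1$ formula, and the translation is effective. In particular, $\Pi^1_3$ and $\Sigma^1_3$ are closed under both quantifiers over $u_\omega$. The heights of the $A_p$ form a cofinal subset of $\delta$.
\end{theorem}

Thus $N$ is the countably directed union of the $A_y$, and each $A_y$ is an element of $N$. By minimality, $A_y$ has size $u_\omega$ in $N$.

We write $\SN$ for ``$\Sigma_1$ over $(N,\in)$ from the parameter $T_2$''. A partial function is $\SN$ iff its graph is. Examples are $y\mapsto A_y$, satisfaction, $(\lambda,a)\mapsto L_\lambda[a]$, and ranks in wellfounded relations belonging to $N$. The class $\SN$ is closed under existential quantifiers, substitution of $\SN$ functions, and $\forall i<\omega$. By Theorem~\ref{thm:KM},
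\begin{equation}\label{eq:S14}
\text{a relation on reals is $\SN$ iff it is $\Sigma^1_4$, effectively.}
\end{equation}

A partial function $h$ is \emph{$T_2$-recursive} iff for some $\Sigma_1$ formula $\theta$, we have $h(p)=b$ exactly when $b\in A_p$ and $A_p\models\theta(T_2,p,b)$. Its domain is then $\Pi^1_3$. Undefined values are written $\infty$ and exceed all ordinals. A \emph{clock} is an ordinal-valued $T_2$-recursive function $\psi$ such that ``$\psi(p)\le\xi$'' is $\Delta_1$ in $T_2,p,\xi$, uniformly over all $A_y$ containing $p$ and $\xi$. If $\psi$ is a clock and $h$ is ordinal-valued and $T_2$-recursive, Theorem~\ref{thm:KM} gives:
\begin{equation}\label{eq:clock}
\text{where $h(p')$ is defined, ``$\psi(p)\le h(p')$'' has both a $\Sigma^1_3$ and a $\Pi^1_3$ form.}
\end{equation}
Every $\Pi^1_3$ relation is the domain of a clock, its \emph{stage function}. This gives the first level of $A_p$ at which the $\Sigma_1$ definition of the relation holds.

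\begin{theorem}[Kunen, see \cite{Solovay}]\label{thm:Kunen}
There is a $\Delta^1_3$ set $X\subseteq\RR\times u_\omega$ whose sections $X_v$ are exactly the subsets of $u_\omega$ in $N$.
\end{theorem}

Kunen worked under AD. For sets in $N$ his proof needs only $\boldsymbol{\Delta}^1_3$-determinacy, as noted in \cite[Section 2.5]{II}.

Let $F_v(\alpha)$ be the order type of $\{(\beta,\gamma):(\alpha,\beta,\gamma)\in X_v\}$ if this is a reflexive wellordering of its field, and $\infty$ otherwise. Every partial function from $u_\omega$ to $\delta$ in $N$ is some $F_v$. The map $(v,\alpha)\mapsto F_v(\alpha)$ is a clock, because $X_v\in A_v$ by $\Delta_1$-separation and enumerating a linear order for $\xi$ steps is a $\Sigma_1$ recursion. As $F_v$ is uniformly definable over $A_v$, the map $v\mapsto F_v$ is $\SN$.

\subsection{Games and mice}

For $n\ge1$, an \emph{$n$-clock} is a clock $\psi(\alpha,x,z)$ which is $\infty$ whenever $\alpha\ge u_n$. In the game $G(\psi,x)$, the players alternate integers to produce a real $z$. Even ordinals belong to I and odd ordinals to II. The owner of the least $\alpha$ with $\psi(\alpha,x,z)=\infty$ loses. These are exactly the games with payoff in the difference class $u_n$-$\Pi^1_3(x)$.

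\begin{theorem}[Neeman \cite{Neeman}, Zhu \cite{I}]\label{thm:NZ}
The games $G(\psi,x)$ are determined. $M_2^{\#}(x)$ is many-one equivalent to the set of indices of those won by I, by reductions independent of $x$. Here an index consists of $n$ and a $\Pi^1_3$ definition of $\dom(\psi)$.
\end{theorem}

This is Neeman's theorem on $\Game^2({<}\omega^2\text{-}\Pi^1_1)$ games, read through the effective equality of that pointclass with ${<}u_\omega\text{-}\Pi^1_3$ in \cite[Theorem 3.1]{I}.

Let $M^{\#}_{2,\infty}(x)$ be the direct limit of the countable nondropping iterates $\PP$ of $M_2^{\#}(x)$, with limit maps $\pi_{\PP,\infty}$. Let $M(x)$ be the universe of $M^{\#}_{2,\infty}(x)|\delta$. It is called $M^-_{2,\infty}(x)$ in \cite{II}.

\begin{theorem}[Steel, Woodin; see \cite{SteelHOD,SteelPW}]\label{thm:Steel}
Let $\PP$ be such an iterate, and let $\kappa$ be its least cardinal strong up to its least Woodin cardinal.
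\begin{enumerate}
\item $\pi_{\PP,\infty}(\kappa)=\delta$ and $M(x)=L_\delta[T_3,x]$.
\item The extender sequence of $\PP|\kappa$ is definable over its universe from $x$.
\item The successor cardinals $\eta$ of $\PP$ which are strong cutpoints are cofinal in $\kappa$. For such $\eta$, every $\Coll(\omega,\eta)$-generic extension of $\PP$ is $\Sigma^1_4$-correct.
\item For such $\eta$, if $\gamma<\eta$ and the real $c$ codes $(\PP|\eta,\gamma)$, then $\pi_{\PP,\infty}(\gamma)$ is the rank of $c$ in a prewellordering whose strict part is $\Sigma^1_3(c)$.
\end{enumerate}
The definitions in 2 and 4 are uniform.
\end{theorem}

For a general form of 2, see \cite{Sch}. The prewellordering in 4 compares ordinals of two countable nondropping iterates of $\PP|\eta$ by their images in some common iterate. It is $\Sigma^1_3(c)$ because these iterations are guided by $Q$-structures, which are recognized by $\Pi^1_2$-iterability.

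\subsection{Ranks in prewellorderings}

\begin{lemma}\label{lem:collect}
Suppose $S$ is $\Sigma^1_3$ and $h$ is ordinal-valued and $T_2$-recursive. For those $y$ such that $h(y,p)$ is defined for all $p\in S_y$, the set $H_y=\{h(y,p):p\in S_y\}$ belongs to $N$, and $y\mapsto H_y$ is $\SN$.
\end{lemma}

\begin{proof}
Let $s$ be the stage function of a $\Pi^1_3$ set $B$ which is not $\boldsymbol{\Sigma}^1_3$. If $H_y$ were unbounded in $\delta$, then $a\in B$ iff $\exists p\in S_y\ s(a)\le h(y,p)$, and $B$ would be $\Sigma^1_3(y)$ by \eqref{eq:clock}. So $H_y$ is bounded. Hence there is $v$ such that $F_v$ is total and $\forall p\in S_y\,\exists\alpha\ h(y,p)=F_v(\alpha)$. This is a $\Pi^1_3$ condition on $(y,v)$. For any such $v$, the set
\[
K=\{\alpha<u_\omega:\forall p\in S_y\ h(y,p)\ne F_v(\alpha)\}
\]
is uniformly $\Pi^1_3(y,v)$, hence uniformly definable over $A_{y,v}$, and $H_y=F_v[u_\omega\setminus K]$.
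\end{proof}

The next lemma does the work of \cite[Corollary 2.13]{II} without a dichotomy theorem. We write $\|a\|_{\prec}$ for the $\prec$-rank of $a$, which is $0$ if $a$ has no predecessor.

\begin{lemma}\label{lem:rank}
Suppose the relation $b\prec_y a$ is $\Sigma^1_3$ in $(y,b,a)$. There are a $T_2$-recursive $h$ and a $\SN$ function $y\mapsto H_y$ such that whenever $\prec_y$ is the strict part of a prewellordering of $D\subseteq\RR$, $H_y$ is a wellfounded relation and
\[
\|a\|_{\prec_y}=\|h(y,a)\|_{H_y}\quad\text{for all }a\in D.
\]
In particular, this rank is given by a $\SN$ function of $(y,a)$.
\end{lemma}

\begin{proof}
From $T_2$ and $y$ we obtain, $T_2$-recursively, a tree $U$ on $\omega\times\omega\times u_\omega$ projecting to $\prec_y$. Let $K_a$ be the Kunen-Martin tree of attempts to descend from $a$. A node on level $m$ is a sequence $(s_i,t_i)_{1\le i\le m}$ such that $s_i,t_i$ have length $m-i+1$ and
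\[
(s_i,\ s_{i-1}\res(m-i+1),\ t_i)\in U,\qquad\text{where }s_0=a.
\]
Its parent is obtained by deleting the last entry of each $s_i$ and $t_i$. A branch would yield an infinite $\prec_y$-descending sequence. So $K_a$ has a rank $h(a)=h(y,a)$, and $h$ is $T_2$-recursive.

Suppose $(b,a,f)\in[U]$. Prefixing $(b\res(m+1),f\res(m+1))$ to the nodes on level $m$ embeds $K_b$ into $K_a$ minus its root. Thus $b\prec_y a$ implies $h(b)<h(a)$. Since $\prec_y$ comes from a prewellordering, members of $D$ with the same value of $h$ have the same rank. Put
\[
H_y=\{(h(b),h(a)):b\prec_y a\}.
\]
For $a,b\in D$ it follows that $b\prec_y a$ iff $(h(b),h(a))\in H_y$, so the ranks agree. Lemma~\ref{lem:collect} shows that $y\mapsto H_y$ is $\SN$.
\end{proof}

For $\lambda<\delta$, let $T^\lambda$ be the set of nodes $(b\res m,(\varphi_i(b))_{i<m})$ of $T_3$ for which $\varphi_i(b)<\lambda$ for all $i<\omega$. As $\delta$ has uncountable cofinality, $T_3=\bigcup_{\lambda<\delta}T^\lambda$.

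\begin{corollary}\label{cor:T3}
$T^\lambda\in N$, and $\lambda\mapsto T^\lambda$ is $\SN$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:rank}, applied to $\{b:\varphi_i(b)\le\varphi_i(a)\}$, shows that ``$\varphi_i(a)=\lambda$'' is $\SN$. Take any $y=(a_i)_{i<\omega}$ with $\varphi_i(a_i)=\lambda$ for all $i$. Prewellorder the pairs $(i,b)$ with $\varphi_i(b)<\lambda$ by the rank $\lambda\cdot i+\varphi_i(b)$. The strict part is uniformly $\Sigma^1_3(y)$. Let $h$ and $H_y$ be as in Lemma~\ref{lem:rank}. By Lemma~\ref{lem:collect}, the set
\[
\{(b\res m,(h(y,(i,b)))_{i<m}): m<\omega,\ \forall i\ \varphi_i(b)<\varphi_i(a_i)\}
\]
is a $\SN$ function of $y$. We read off $T^\lambda$ from it by taking $H_y$-ranks.
\end{proof}

\section{The level-2 analysis}

\subsection{Trees of uniform cofinalities}

We recall the definitions from \cite{II}. Each set $\rep(\cdot)$ below carries the Brouwer-Kleene order, with $-1$ as the least possible entry.

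A \emph{level-1 tree} is a set $P\subseteq\omega^{<\omega}\setminus\{\emptyset\}$ such that $P\cup\{\emptyset\}$ is closed under initial segments and under lowering the last entry. Put $\rep(P)=\{(q),(q,i):q\in P,\ i<\omega\}$. For finite $P$, a tuple \emph{respects} $P$ iff it assigns countable limit ordinals to the nodes, increasingly in the Brouwer-Kleene order. The clubs in $\LL$ induce the product measure $\mu^P$ on these tuples. Its ultrapower of $\LL$ is $\LL$, and the $i$-th smallest coordinate represents $u_i$.

A \emph{partial level $\le1$ tree} is a pair $(P,t)$ with $P$ finite and $(1)\notin P\cup\{t\}$. Either $t$ is a new node and the \emph{completion} $P\cup\{t\}$ is a level-1 tree, or $t=-1$ and $P\neq\emptyset$. In the first case $\vec\alpha\cat\alpha$ respects $(P,t)$ iff it respects the completion. In the second, it does so iff $\vec\alpha$ respects $P$ and $\alpha<\omega$.

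An \emph{index tree} is a tree on $\omega^{<\omega}$ in which the entries that can follow any given node form a level-1 tree. A \emph{level-2 tree} labels each node $q$ of an index tree by a partial level $\le1$ tree $(P_q,t_q)$. Here $P_\emptyset=\emptyset$, and otherwise $P_q$ completes the label of the parent of $q$. If $q$ has length $k$ and $\vec\alpha$ respects $P_q$, list $\vec\alpha$ in the order in which the nodes were added, and put
\[
\vec\alpha\oplus q=(\alpha_0,q(0),\dots,\alpha_{k-1},q(k-1)).
\]
The representation consists of these sequences and of the $(\vec\alpha\oplus q)\cat(\alpha,-1)$ with $\vec\alpha\cat\alpha$ respecting $(P_q,t_q)$.

A \emph{level $\le2$ tree} $Q$ is a level-1 tree together with a level-2 tree, and $\rep(Q)$ is the ordered sum of their representations. The \emph{points of a node} $q$ are $(q)$ at level 1 and the $\vec\alpha\oplus q$ at level 2. Suppose $Q$ is finite and $f:\rep(Q)\to\omega_1+1$ is normal and in $\LL$. The tuple $[f]^Q$ has the entry $f((q))$ at a level-1 node $q$, and $[\vec\alpha\mapsto f(\vec\alpha\oplus q)]_{\mu^{P_q}}$ at a level-2 node $q$. Such tuples \emph{respect} $Q$. Those obtained from functions into $E\cup\{\omega_1\}$ form the set $[E]^{Q\uparrow}$. The sets $[E]^{Q\uparrow}$, for clubs $E\in\LL$, generate the filter $\mu^Q$.

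\begin{theorem}[Martin; see \cite{Jackson,KechrisHom}]\label{thm:Martin}
$\mu^Q$ is countably complete and measures every set in $N$. If $Q$ is a subtree of a finite $Q^*$, then restriction sends tuples respecting $Q^*$ to tuples respecting $Q$, and projects $\mu^{Q^*}$ to $\mu^Q$.
\end{theorem}

This is the strong partition property of $\omega_1$ for colorings in $N$ (cf.\ \cite[Section 4.1]{II}). It is needed already to define $x^{3\#}$. Ultrapowers by $\mu^Q$ are formed with functions in $N$.

A \emph{partial level $\le2$ tree} is a finite $Q$ together with either $-1$ or a position for one new node. Its completions are the level $\le2$ trees obtained by adding that node, and ``respects'' is defined as at level 1, using any completion. A \emph{level-3 tree} $R$ labels each nonempty node $r$ of an index tree by a partial level $\le2$ tree $R(r)$, with underlying tree $Q_r$. If $r$ has length 1, then $Q_r$ has only its level-2 root. Otherwise $Q_r$ completes the label of the parent of $r$. If $r$ has length $k$ and $\vec\beta=(\omega_1,\beta_1,\dots,\beta_{k-1})$ respects $Q_r$, put
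\[
\vec\beta\oplus r=(r(0),\beta_1,r(1),\dots,\beta_{k-1},r(k-1)).
\]
$\rep(R)$ consists of these sequences and of the $(\vec\beta\oplus r)\cat(\gamma,-1)$ with $\vec\beta\cat\gamma$ respecting $R(r)$. For $C\subseteq\delta$, $C^{R\uparrow}$ is the set of normal $F:\rep(R)\to C$ in $N$. The tuple $[F]^R$ has the entries
\[
[F]^R_r=[\vec\beta\mapsto F(\vec\beta\oplus r)]_{\mu^{Q_r}}.
\]

\begin{lemma}\label{lem:ult}
For finite $Q$ and $R$, the maps $Q\mapsto[\omega_1]^{Q\uparrow}$ and $R\mapsto\rep(R)$ are $\SN$. If $g:[\omega_1]^{Q\uparrow}\to\delta$ is in $N$, then $[g]_{\mu^Q}<\delta$, and $(Q,g)\mapsto[g]_{\mu^Q}$ is $\SN$. Hence so is $(R,F)\mapsto[F]^R$.
\end{lemma}

\begin{proof}
Put $Z=[\omega_1]^{Q\uparrow}$. Any $f:\rep(Q)\to\omega_1+1$ in $\LL$ is defined in some $L[z]$ by a term in $z$ and finitely many $u_i$. From the term and $z^\#$ one reads off whether $f$ is normal, as well as sharp codes for $[f]^Q$. So $Z$ is $\Sigma^1_3$, hence definable over $A_\emptyset$, uniformly in $Q$. This gives the first assertion.

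Let $Z_z$ be the set of tuples in $Z$ whose entries are all Silver indiscernibles for $L[z]$. We claim that these sets form a base for $\mu^Q$. By \Los's theorem, an entry of $[f]^Q$ is a $z$-indiscernible iff almost all the values of $f$ representing it are. So $Z_z\in\mu^Q$. Conversely, let $e$ enumerate $E\cup\{\omega_1\}$ for a club $E\in\LL$. Choose $z$ such that $e$ fixes all countable $z$-indiscernibles. If $[f]^Q\in Z_z$, then $[f]^Q=[e\circ f]^Q\in[E]^{Q\uparrow}$. This proves the claim.

Now take any $y$ with $F_y=g$, so that $Z=\dom(F_y)$ is also $\Pi^1_3(y)$. Let $D$ be the set of $v$ with $F_v\le F_y$ everywhere on $Z$. For $v,w\in D$, put
\[
v\prec_y w\iff\exists z\ \forall\vec\beta\in Z_z\ \ F_v(\vec\beta)<F_w(\vec\beta).
\]
Being a $z$-indiscernible is $\Delta^1_3$ in the sharp codes. So $\prec_y$ is uniformly $\Sigma^1_3(y)$, by \eqref{eq:clock} and Theorem~\ref{thm:KM}. It is the strict part of a prewellordering of $D$ in which $y$ has rank $[g]_{\mu^Q}$. Apply Lemma~\ref{lem:rank}.
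\end{proof}

\subsection{Moving one entry of a tuple}

We need two combinatorial facts about level-3 trees. Both follow from the next lemma. Let $\varepsilon$ enumerate the $\varepsilon$-numbers. It acts on tuples entrywise.

\begin{lemma}\label{lem:move}
Suppose $Q^*$ completes a partial level $\le2$ tree and $\vec\beta\cat\gamma$ respects $Q^*$, where $\gamma$ is the entry at the new node $q$. Then $\varepsilon(\vec\beta)\cat(\varepsilon(\gamma)\cdot(\xi+1))$ respects $Q^*$ for every $\xi<\gamma$.
\end{lemma}

\begin{proof}
Let $\vec\beta\cat\gamma=[f_0]^{Q^*}$ and $f=\varepsilon\circ f_0$. Then $[f]^{Q^*}=\varepsilon(\vec\beta)\cat\varepsilon(\gamma)$. Represent $\xi$ by a function $g\in\LL$ on the points of $q$, with $g\le f$.

For each point $t$ of $q$, the sequences extending $t$ form an interval $[t_0,t]$ of $\rep(Q^*)$, and $t_0<t$ for almost every $t$. These intervals are disjoint. They contain no point of another node, since $q$ is new. Put
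\[
f'(s)=f(t)\cdot g(t)+f(s)\quad\text{for }s\in(t_0,t],
\]
and $f'=f$ elsewhere. The value $f'(t)=f(t)\cdot(g(t)+1)$ lies below the next $\varepsilon$-number after $f(t)$, so $f'$ is order preserving. It is continuous on each $(t_0,t]$ by definition, and elsewhere because $f\le f'$. So $[f']^{Q^*}$ is the required tuple.
\end{proof}

\begin{corollary}\label{cor:limit}
Let $r$ be a node of a level-3 tree $R$. For $\mu^{Q_r}$-almost every $\vec\beta$, the sequence $\vec\beta\oplus r$ is a limit point of $\rep(R)$, and is the supremum of the elements $(\vec\beta\oplus r)\cat(\gamma,-1)$.
\end{corollary}

\begin{proof}
Let $\Gamma$ be the set of $\gamma$ such that $\vec\beta\cat\gamma$ respects $R(r)$. Every proper extension of $\vec\beta\oplus r$ in $\rep(R)$ continues with a member of $\Gamma$. So it suffices that $\Gamma$ be nonempty with no largest element. If $R(r)$ carries $-1$, then $\Gamma=\omega$. Otherwise, for almost every $\vec\beta$, we have $\Gamma\ne\emptyset$ by Theorem~\ref{thm:Martin}, and $\varepsilon(\vec\beta)=\vec\beta$. Then $\gamma\in\Gamma$ implies $\varepsilon(\gamma)\cdot2\in\Gamma$ by Lemma~\ref{lem:move}.
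\end{proof}

\begin{corollary}\label{cor:large}
From $n\ge1$ one can compute a finite level-3 tree $R$ and a node $r$ such that for all $F,F'\in\delta^{R\uparrow}$ with $[F]^R_r=[F']^R_r$, the set $\ran(F)\cap\ran(F')$ has order type at least $u_n$.
\end{corollary}

\begin{proof}
Let $q_i=((0),\dots,(0))$ and $0^i=(0,\dots,0)$ have length $i$. Let $Q^k$ have no level-1 nodes, and level-2 nodes $q_0,\dots,q_k$, with $q_i$ labelled $(\{0^1,\dots,0^i\},0^{i+1})$. Let $R$ have the nodes $q_1,\dots,q_{n+1}$, where $R(q_i)$ is $Q^{i-1}$ with the new position $q_i$. Put $r=q_{n+1}$, so that $Q_r=Q^n$.

Fix $\vec\beta\cat\gamma=[f]^{Q^n}$. The point $\vec\alpha\oplus q_n$ lies above $(\alpha,-1)$ for all limit $\alpha<\alpha_0$. So $f(\vec\alpha\oplus q_n)\ge\alpha_0$ almost everywhere. As $\alpha_0$ is the largest of $n$ coordinates, $\gamma\ge u_n$. Lemma~\ref{lem:move} now gives a $u_n$-sequence of tuples respecting $Q^n$ which increase in the last entry and agree in the others.

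Take a club $E\in\LL$ such that $F(\vec\beta'\oplus r)=F'(\vec\beta'\oplus r)$ for all $\vec\beta'\in[E]^{Q^n\uparrow}$. Composing representing functions with the enumeration of $E\cup\{\omega_1\}$ moves our tuples into $[E]^{Q^n\uparrow}$, and preserves $<$ and $=$ in each entry. So $F$ and $F'$ agree on an increasing $u_n$-sequence in $\rep(R)$.
\end{proof}

\section{The level-3 sharp}

\subsection{Definability over $M(x)$}

\begin{lemma}\label{lem:def}
From a $\SN$ definition of $B\subseteq\RR\times\delta$ one can compute an $\in$-formula $\widehat B$ such that for all $x$ and $\gamma$, $B(x,\gamma)$ iff $M(x)\models\widehat B(x,\gamma)$.
\end{lemma}

\begin{proof}
We use Theorem~\ref{thm:Steel} and its notation. By part 4, Lemma~\ref{lem:rank} and \eqref{eq:S14}, there is a $\Sigma^1_4$ formula $\theta(x,c)$ which is equivalent to $B(x,\pi_{\PP,\infty}(\bar\gamma))$ whenever $c$ codes $(\PP|\eta,\bar\gamma)$. Using part 2, let $\widehat B(x,\gamma)$ say:
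\begin{quote}
if $\eta$ is the least successor cardinal above $\gamma$ which is a strong cutpoint, then $\Coll(\omega,\eta)$ forces $\theta(x,c)$ for some $c$ coding my initial segment of height $\eta$ together with $\gamma$.
\end{quote}
Given $\gamma$, choose $\PP$ and $\bar\gamma$ with $\pi_{\PP,\infty}(\bar\gamma)=\gamma$. By part 3, $B(x,\gamma)$ holds iff $\PP|\kappa\models\widehat B(x,\bar\gamma)$. Now apply $\pi_{\PP,\infty}$.
\end{proof}

For a real $y$, put
\[
C_y=\{\lambda:\omega<\lambda<\delta\text{ and }L_\lambda[T_3,y]\prec M(y)\}.
\]
As in \cite{II}, $C\subseteq\delta$ is \emph{firm} iff its members are additively closed, its proper initial segments lie in $N$, and the $\xi<\delta$ for which $C\cap\xi$ has order type $\xi$ form a set of order type $\delta$.

\begin{lemma}\label{lem:club}
Suppose $x\le_T y$ and $\lambda\in C_y$.
\begin{enumerate}
\item $\lambda$ is closed under every $f:\delta\to\delta$ which is $\SN$ in $x$.
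\item $L_\lambda[T^\lambda,x]\prec M(x)$.
\end{enumerate}
Moreover, $C_y$ is a firm club belonging to $\LL[T_3]$, and so is its intersection with any club of $\delta$ in $\LL[T_3]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:def}, $f$ is definable over $M(y)$ from $y$. This gives 1. By Corollary~\ref{cor:T3}, the relation $t\in T^\xi$ is definable in the same way, and hence so is $T_3$. By elementarity, every node of $T_3$ with ordinals below $\lambda$ lies in $T^\xi$ for some $\xi<\lambda$. So $L_\lambda[T^\lambda,x]=L_\lambda[T_3,x]$, and 2 follows by relativizing formulas to the definable class $M(x)$ of $M(y)$.

Iterating the top extender of $M^{\#}_{2,\infty}(y)$ out of the universe leaves an inner model in which $\delta$ is inaccessible and $V_\delta=M(y)$. It contains $T_3$, which is definable over $M(y)$. Hence $\delta$ is regular in $L[T_3,y]$, and its bounded subsets in $L[T_3,y]$ lie in $M(y)$. In particular $C_y\in L[T_3,y]$ is a club. Also $M(y)\subseteq N$, since $M(y)$ is the union of the $L_\lambda[T^\lambda,y]$ for $\lambda\in C_y$. As $y$ was arbitrary, every club of additively closed ordinals in $\LL[T_3]$ is firm.
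\end{proof}

\subsection{Boundedness of strategies}

Fix an $n$-clock $\psi$. A strategy $\sigma$ for either player in $G(\psi,x)$ \emph{obeys} $Y\subseteq\delta$ iff for every run $z$ according to $\sigma$, every $\alpha\le u_n$ belonging to that player, and all $\xi<\lambda$ in $Y$,
\[
\bigl(\forall\beta<\alpha\ \ \psi(\beta,x,z)\le\xi\bigr)\ \Longrightarrow\ \psi(\alpha,x,z)\le\lambda .
\]
A strategy that obeys $Y$ obeys every subset of $Y$.

\begin{lemma}\label{lem:obey}
\begin{enumerate}
\item A winning strategy $\sigma$ obeys $C_y$ whenever $x,\sigma\le_T y$.
\item No set of order type $\ge u_n+2$ is obeyed by strategies for both players.
\item For nonempty $Y\in N$, ``$\sigma$ obeys $Y$'' is $\SN$ in $(x,\sigma,Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Given $\xi<\delta$, take any $w$ with $F_w(0)=\xi$. Consider the pairs $(\alpha,z)$ as above which satisfy the premise of the implication. They form a $\Sigma^1_3(x,\sigma,w)$ set, uniformly, by \eqref{eq:clock}. As $\sigma$ wins, $\psi(\alpha,x,z)$ is defined for each of them. By Lemma~\ref{lem:collect}, the supremum $f(\xi)$ of these values is below $\delta$, and $f$ is $\SN$ in $(x,\sigma)$. By Lemma~\ref{lem:club}, every $\lambda\in C_y$ is closed under $f$.

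2. Let $(\lambda_\alpha)$ enumerate such a set, and let $z$ result from playing the two strategies against each other. By induction, $\psi(\alpha,x,z)\le\lambda_{\alpha+1}$ for all $\alpha\le u_n$, since the earlier values are at most $\lambda_\alpha$. But $\psi(u_n,x,z)=\infty$.

3. Take any total $F_w$ with range $Y$. The quantifiers over $Y$ become quantifiers over $u_\omega$. By \eqref{eq:clock}, the premise is then $\Sigma^1_3$ and the conclusion is $\Pi^1_3$. So obedience is uniformly $\Pi^1_3(x,\sigma,w)$.
\end{proof}

\subsection{Level-3 indiscernibles}

Let $C^{u_n\uparrow}$ be the set of normal $F:u_n\to C$ in $N$.

\begin{lemma}[Unfolded partition game]\label{lem:partition}
Suppose $B\subseteq\RR\times\delta^{u_n\uparrow}$ is $\SN$, and $B(x,F)$ depends only on $x$ and the values of $F$ at limit ordinals. From $n$ and the definition of $B$ one can compute an $(n+1)$-clock $\psi$ with the following property. If $\sigma$ is a winning strategy in $G(\psi,x)$ and $x,\sigma\le_T y$, then for every $F\in C_y^{u_n\uparrow}$,
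\[
B(x,F)\iff\sigma\text{ is a strategy for II.}
\]
\end{lemma}

\begin{proof}
By \eqref{eq:S14} there is a $\Pi^1_3$ relation $D$ such that $B(x,F_w)$ iff $\exists a\,D(x,w,a)$. Player I plays a real $v$, and Player II plays a pair $(w,a)$. Suppressing $x$ and the run, put
\[
\psi(2\cdot\alpha)=F_v(\alpha),\qquad\psi(2\cdot\alpha+1)=F_w(\alpha)\qquad\text{for }\alpha<u_n .
\]
Let $\psi(u_n)=0$, and let $\psi(u_n+1)$ be the stage function of the $\Pi^1_3$ relation
\begin{equation}\label{eq:last}
D(x,w,a)\ \wedge\ \forall\text{ limit }\alpha<u_n\ \forall\beta<\alpha\ \ F_v(\beta)\le F_w(\alpha)<\infty .
\end{equation}
All later values are $\infty$. So if $F_v$ and $F_w$ are both defined on $u_n$, then II wins iff \eqref{eq:last} holds.

Let $F\in C_y^{u_n\uparrow}$. Suppose the opponent of $\sigma$ plays a code for $F$, and $\sigma$ answers with a code for $F'$. Then
\begin{equation}\label{eq:bound}
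F'(\alpha)\le F(\alpha+1)\quad\text{for all }\alpha<u_n .
\end{equation}
Indeed, by induction all values of $\psi$ that come before $F'(\alpha)$ are at most $F(\alpha)$, and $\sigma$ obeys $C_y$ by Lemma~\ref{lem:obey}.

Suppose $\sigma$ is for II. Then \eqref{eq:last} holds, so $F'$ is normal and $B(x,F')$. At a limit $\alpha$, \eqref{eq:last} gives $F(\alpha)\le F'(\alpha)$, and \eqref{eq:bound} gives $F'(\alpha)\le F(\alpha)$ by continuity. Hence $B(x,F)$.

Suppose $\sigma$ is for I and $B(x,F)$. Let II play $w$ and $a$ with $F_w=F$ and $D(x,w,a)$. Then \eqref{eq:bound} implies \eqref{eq:last}, so II defeats $\sigma$, a contradiction.
\end{proof}

Following \cite{II}, $C\subseteq\delta$ is a set of \emph{potential level-3 indiscernibles} for $M(x)$ iff for every level-3 tree $R$, the structures $(M(x);\in,x,[F]^R)$ with $F\in C^{R\uparrow}$ all have the same theory.

\begin{theorem}\label{thm:ind}
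For every real $x$ there is a cone of reals $y$ for which $C_y$ is a firm set of potential level-3 indiscernibles for $M(x)$. From a finite $R$ and a formula $\theta$ one can compute a clock $\psi_{R,\theta}$, independent of $x$, such that for these $y$ and all $F\in C_y^{R\uparrow}$,
\[
M(x)\models\theta(x,[F]^R)\iff\text{II wins }G(\psi_{R,\theta},x).
\]
\end{theorem}

\begin{proof}
Let $R$ be finite, and let $e$ be the isomorphism of $\rep(R)$ with an ordinal $\rho$. Put $n=\card(R)+3$. The sequences in $\rep(R)$ have bounded length and their ordinal entries are below $u_{n-1}$, so $\rho+\omega<u_n$. For $H\in\delta^{u_n\uparrow}$, put $\lambda=H(\rho+\omega)$ and $\vec\gamma=[H\circ e]^R$. Let $B(x,H)$ hold iff
\[
x,\vec\gamma\in L_\lambda[T^\lambda,x]\quad\text{and}\quad L_\lambda[T^\lambda,x]\models\theta(x,\vec\gamma).
\]
$B$ is $\SN$ by Corollary~\ref{cor:T3} and Lemma~\ref{lem:ult}. By Corollary~\ref{cor:limit}, only the values of $H$ at limits matter. Let $\psi_{R,\theta}$ be the clock given by Lemma~\ref{lem:partition}. By Theorem~\ref{thm:NZ}, each of the countably many games $G(\psi_{R,\theta},x)$ has a winning strategy for one of the players. Let $y$ compute $x$ and all these strategies.

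By Lemma~\ref{lem:club}, $C_y$ is a firm club. So any $F\in C_y^{R\uparrow}$ has the form $H\circ e$ with $H\in C_y^{u_n\uparrow}$. The ultrapower map $j_r$ of $\mu^{Q_r}$ restricts to a $\SN$ function from $\delta$ to $\delta$, by Lemma~\ref{lem:ult}. Hence Lemma~\ref{lem:club} gives $\gamma_r\le j_r(H(\rho))<\lambda$ for every $r$, and $L_\lambda[T^\lambda,x]\prec M(x)$. Therefore $B(x,H)$ holds iff $M(x)\models\theta(x,[F]^R)$. The displayed equivalence follows from Lemma~\ref{lem:partition}.

Finally, let $R$ be infinite and $F\in C_y^{R\uparrow}$. A given formula mentions only the nodes of a finite subtree $R_0$. Restrict $F$ to $\rep(R_0)$, and at each limit point of $\rep(R_0)$ replace the value by the supremum of the earlier ones. The result is in $C_y^{R_0\uparrow}$. By Corollary~\ref{cor:limit} it represents the same ordinals as $F$ at the nodes of $R_0$. So the finite case applies.
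\end{proof}

\begin{definition}[{\cite[Definition 5.6]{II}}]
Let $C$ be a firm set of potential level-3 indiscernibles for $M(x)$. Then $x^{3\#}$ is the set of pairs $(R,\theta)$ such that $R$ is finite and $M(x)\models\theta(x,[F]^R)$ for all $F\in C^{R\uparrow}$.
\end{definition}

A convention on $C$ is implicit here, since a firm set containing none of its limit points is vacuously a set of indiscernibles. The sets constructed in \cite{II} are clubs in $\LL[T_3]$, and the proof of \cite[Lemma 5.8]{II} intersects $C$ with such clubs. Accordingly, we allow any $C$ such that $(C\cap D)^{R\uparrow}\neq\emptyset$ for all finite $R$ and all clubs $D\in\LL[T_3]$. By Lemma~\ref{lem:club}, every club in $\LL[T_3]$ meets this condition. Taking $D=C_y$ shows that all these choices of $C$ give the theory described in Theorem~\ref{thm:ind}.

\subsection{The equivalence with $M_2^{\#}(x)$}

\begin{theorem}[Zhu, {\cite[Theorem 5.9]{II}}]\label{thm:main}
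Assume $\boldsymbol{\Pi}^1_3$-determinacy. There are two recursive functions which, for every real $x$, many-one reduce $x^{3\#}$ to $M_2^{\#}(x)$ and $M_2^{\#}(x)$ to $x^{3\#}$ respectively.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:ind}, $(R,\theta)\in x^{3\#}$ iff I wins $G(\psi_{R,\neg\theta},x)$. With Theorem~\ref{thm:NZ}, this gives the first reduction.

For the second, let a game be given by its index, and let the $n$-clock $\psi$ be the corresponding stage function. Take $R$ and $r$ from Corollary~\ref{cor:large} for $n+1$. Let $W(x,\gamma)$ say:
\begin{quote}
there are $F'\in\delta^{R\uparrow}$ with $[F']^R_r=\gamma$ and a strategy for I in $G(\psi,x)$ which obeys $\ran(F')$.
\end{quote}
$W$ is $\SN$ by Lemmas~\ref{lem:ult} and \ref{lem:obey}. Let $\theta(x,\vec\gamma)$ be the formula $\widehat W(x,\gamma_r)$ of Lemma~\ref{lem:def}. The pair $(R,\theta)$ is computed from the index alone. By Theorem~\ref{thm:NZ}, it suffices to show that I wins $G(\psi,x)$ iff $(R,\theta)\in x^{3\#}$.

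Let $\sigma$ be a winning strategy in $G(\psi,x)$. Take $y\ge_T x,\sigma$ in the cone of Theorem~\ref{thm:ind}, and take $F\in C_y^{R\uparrow}$. Then $(R,\theta)\in x^{3\#}$ iff $W(x,[F]^R_r)$. By Lemma~\ref{lem:obey}, $\sigma$ obeys $\ran(F)$.

If $\sigma$ is for I, then $F$ and $\sigma$ witness $W(x,[F]^R_r)$. Suppose $\sigma$ is for II, and some $F'$ and $\tau$ witness $W(x,[F]^R_r)$. Then both $\sigma$ and $\tau$ obey $\ran(F)\cap\ran(F')$, which has order type at least $u_{n+1}$ by Corollary~\ref{cor:large}. This contradicts Lemma~\ref{lem:obey}.
\end{proof}

\end{document}
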